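\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{{\mathrm e}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\G}{{\mathbb{G}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\textsc{Irreducibility of generalized Ornstein-Uhlenbeck\\ processes and of other Markov processes\\ driven by smooth maps}}
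\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the measures with respect to which a Markov process driven by random local diffeomorphisms of class $C^m$ can be irreducible. They are exactly the measures that are absolutely continuous with respect to the volume of countably many $C^m$ submanifolds of one and the same dimension. Nothing is assumed about the law of the noise or about the state space. In particular, a stationary process of this kind whose marginal has non-integer dimension is never $\beta$-mixing. When the maps belong to a Lie group, the submanifolds can be taken to be orbits of Lie subgroups, which is an analogue for group actions of the Mackey-Weil theorem. We deduce that a causal stationary generalized Ornstein-Uhlenbeck process, in any dimension, is irreducible if and only if its resolvent is not singular with respect to the volume on the Zariski closure of its support. The proofs combine tangent measures with a conservation of slope and mass across scales.
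\end{abstract}

\section{Introduction}

Let $(\xi_t,\eta_t)_{t\geq 0}$ be a bivariate L\'evy process. The generalized Ornstein-Uhlenbeck process
$$V(t)\coloneqq \exp(-\xi_t)\left(V(0)+\int_0^t\exp(\xi_{s-})\,\dd\eta_s\right),\qquad t\geq 0,$$
is the image of $V(0)$ under a flow of random affine maps. The same prescription with affine maps of $\R^d$ yields the multivariate processes of Behme and Lindner \cite{BehLin}. Under conditions that are well understood, see Lindner and Maller \cite{LinMa}, $V(t)$ converges in distribution to a law $\mu$ which does not depend on $V(0)$. Finer properties, such as convergence in total variation, regeneration or $\beta$-mixing, belong to the theory of Harris processes \cite{MeynT} and require irreducibility. Bertoin \cite{Ber} used the case $\eta_t=t$ to study the Ornstein-Uhlenbeck transform of positive self-similar Markov processes. He had to obtain mixing by other means, and drew attention to the problem of irreducibility for arbitrary generalized Ornstein-Uhlenbeck processes.

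Sufficient conditions are known. In dimension one we refer to Lee \cite{Lee} and Kevei \cite{Kevei}. For polynomial recursions whose noise has a density, Mokkadem \cite{Mok} and Boussama, Fuchs and Stelzer \cite{BFS} obtained irreducibility on an algebraic variety. In the opposite direction there are examples with discrete noise, such as that of Andrews \cite{And}. For contracting iterations, Alsmeyer \cite{Als} related Harris recurrence to the non-singularity of the transition laws with respect to $\mu$, a measure which is in general unknown and may well be fractal.

The difficulty is that the state space is not given in advance. If irreducibility is required from Lebesgue almost every starting point, then Fubini's theorem shows at once that $\mu$ has a density. But the stationary process only sees a set of full $\mu$-measure, and it is irreducibility on such a set that governs $\beta$-mixing. One may imagine that this set is a Cantor set, over which a singular noise spreads the process evenly. This does happen for bi-Lipschitz maps.

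Our main result, Theorem \ref{T1}, is that it never happens for smooth maps. A probability measure is an irreducibility measure of some Markov chain driven by local $C^m$ diffeomorphisms if and only if, for some integer $k$, it is absolutely continuous with respect to the volume of countably many $k$-dimensional $C^m$ submanifolds. The noise is arbitrary, its law may depend on the position through a density, and neither contraction nor recurrence is needed. This is a counterpart for measures of the theorem that a locally compact set which is homogeneous under ambient $C^m$ diffeomorphisms is a $C^m$ submanifold, due to Repov\v{s}, Skopenkov and \v{S}\v{c}epin \cite{RSS} for $m=1$ and to Wilkinson \cite{Wil} for $m\geq 2$. We then show that for a random walk on a Lie group acting on a manifold, the submanifolds are orbits of Lie subgroups. For a group acting on itself, this is close to the theorem of Mackey and Weil \cite{Mac} on quasi-invariant measures; here the stabilizers are arbitrary. For generalized Ornstein-Uhlenbeck processes the outcome is that the algebraic mechanism found by Mokkadem is the only possible one: irreducibility and $\beta$-mixing are equivalent to non-singularity with respect to the volume on the smallest invariant algebraic set.

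The proofs in \cite{RSS,Wil} rest on local compactness, whereas we have to deal with a measurable set that may have holes at all scales. We work instead with the tangent measures of Preiss \cite{Pre}. Irreducibility forces typical points to have the same blow-ups at each given scale, and an argument like that of Mattila \cite{Mat2} shows that these are Haar measures on closed subgroups. Even flat tangent measures would not imply rectifiability, since the direction and the density may drift as the scale decreases. The key observation is that they cannot drift {\em in the same way at all points}, because their averages are conserved from one scale to another.

Section 2 contains the definitions, the statement of the main theorem and two lemmas. The theorem is proved in Section 3 for $m=1$ and in Section 4 for $m\geq 2$. Lie groups are treated in Section 5, and Section 6 returns to the process $V$.

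\section{Background on homogeneous and rectifiable measures}

Let $M$ be a second countable smooth Riemannian manifold of dimension $d$, and $m\geq 1$ an integer. We write $\Ha^k$ for the $k$-dimensional Hausdorff measure, $B(x,r)$ for closed balls and $\D$ for derivatives. A probability measure $\nu$ on $M$ is called {\em $(k,m)$-rectifiable} if $\nu\ll\Ha^k$ and $\nu$ is carried by countably many $k$-dimensional submanifolds of class $C^m$. For $k=0$ this means that $\nu$ is purely atomic, and for $k=d$ that it has a density.

A {\em random local diffeomorphism of class $C^m$} consists of a standard probability space $(\Omega,\theta)$, a Borel set $\Delta\subseteq\Omega\times M$ with open sections $\Delta_\omega$, and a Borel map $F:\Delta\to M$ such that each $F_\omega:\Delta_\omega\to M$ is a local $C^m$ diffeomorphism. Its kernel is
$$\Theta(x,S)\coloneqq\theta\{\omega:\ x\in\Delta_\omega,\ F_\omega(x)\in S\}.$$
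We say that a Markov kernel $P$ on a Borel subset of $M$ is {\em of class $C^m$} if $P(x,\cdot)\ll\Theta(x,\cdot)$ for some such $\Theta$ and all $x$ in that subset. This property is preserved under composition and countable mixtures. It holds for the transition kernels and the resolvent of the one-point motion of any stochastic flow of $C^m$ diffeomorphisms.

\begin{defi}
A probability measure $\nu$ on $M$ is $m$-homogeneous if there is a random local diffeomorphism of class $C^m$ such that $\nu\ll\Theta(x,\cdot)$ for $\nu$-almost every $x$.
\end{defi}

\begin{theo}\label{T1}
For a probability measure $\nu$ on $M$, there is equivalence between:
\begin{enumerate}
\item[(i)] $\nu$ is $m$-homogeneous.
\item[(ii)] $\nu$ is $(k,m)$-rectifiable for some $k\in\{0,\dots,d\}$.
\end{enumerate}
\end{theo}

The implication (ii)$\Rightarrow$(i) is easy. Take countably many $C^m$ charts $\phi_i$ such that the sets $\phi_i^{-1}(\R^k\times\{0\})$ carry $\nu$, and use the maps $\phi_j^{-1}(\phi_i(\cdot)+a)$, where every pair $(i,j)$ has positive probability and $a$ is an independent standard Gaussian vector in $\R^k\times\{0\}$. The converse is proved in Sections 3 and 4. Here is what it means for Markov chains.

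\begin{cor}\label{C1}
Let $P$ be a Markov kernel of class $C^m$, and $\bar P\coloneqq\sum_{n\geq 1}2^{-n}P^n$.
\begin{enumerate}
\item[(i)] If $P$ is $\nu$-irreducible for a probability measure $\nu$, then $\nu$ is $(k,m)$-rectifiable for some $k$. Every $(k,m)$-rectifiable measure arises in this way.
\item[(ii)] Let $\mu$ be an ergodic invariant probability measure. Either $P^n(x,\cdot)\perp\mu$ for all $n\geq 1$ and $\mu$-almost all $x$, or $\mu\ll\bar P(x,\cdot)$ for $\mu$-almost all $x$. In the second case, $\mu$ is $(k,m)$-rectifiable for some $k$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Irreducibility means that $\nu\ll\bar P(x,\cdot)$ for all $x$, and $\bar P$ is of class $C^m$. Conversely, if $\nu$ is $m$-homogeneous, the kernel $P(x,\cdot)=\nu$ is of class $C^m$ on a set of full measure.

(ii) By ergodicity, $\mu(S)>0$ implies $\bar P(\cdot,S)>0$, $\mu$-almost everywhere. Suppose that $S_0\coloneqq\{y: P^n(y,\cdot)\not\perp\mu\}$ has positive measure. Then $\mu\ll P^n\bar P(y,\cdot)$ for every $y\in S_0$. Hence $\mu\ll\bar PP^n\bar P(x,\cdot)\ll\bar P(x,\cdot)$ whenever $\bar P(x,S_0)>0$, that is, for almost every $x$.
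\end{proof}

Thus, if $\mu$ has non-integer Hausdorff dimension, or if $d=1$ and $\mu$ has a singular continuous part, all the $\beta$-mixing coefficients of the stationary chain are equal to $1$.

\begin{rem}
Each of the structural hypotheses is needed. With constant maps, any law is an irreducibility measure. Flipping the digits of a point of the triadic Cantor set independently at random is a bi-Lipschitz map of that set, and sends every point to one with the Cantor law. In $\ell^2$, independent random changes of sign of the coordinates are linear isometries with the same effect.
\end{rem}

To prove (i)$\Rightarrow$(ii) we may assume that $M=\R^d$. Indeed, cover $M$ by countably many charts $\phi_i$ with disjoint ranges in $\R^d$, and transport $\nu$ by means of a Borel partition subordinate to this cover. The image measure is homogeneous under the maps $\phi_j\circ F_\omega\circ\phi_i^{-1}$, with $j$ chosen at random. So until the end of Section 4, $\nu$ is an $m$-homogeneous measure on $\R^d$.

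Homogeneity will be used only through the next lemma. Consider the pairs $(G,x)$ where $G$ belongs to the Polish space $C^m(\R^d,\R^d)$ and $\D G(x)$ is invertible. We call a Borel set $\mathcal R$ of such pairs {\em generic} if, for every $G$, it contains $(G,x)$ for $\nu$-almost every $x$ at which $\D G(x)$ is invertible. We write $x\leadsto y$ when $y=G(x)$ for some $(G,x)\in\mathcal R$.

\begin{lemma}\label{L1}
If $\mathcal R$ is generic, then $x\leadsto y$ for $\nu\otimes\nu$-almost all $(x,y)$. Further, for $\nu$-almost every point $o$, the measure $\nu$ is carried by countably many compact sets $K$, on each of which there is a continuous map $y\mapsto G_y$ with $(G_y,o)\in\mathcal R$ and $G_y(o)=y$.
\end{lemma}

\begin{proof}
The relation $\leadsto$ is an analytic set, hence universally measurable. For each $\omega$, the map $F_\omega$ agrees locally with countably many elements of $C^m(\R^d,\R^d)$, so $x\leadsto F_\omega(x)$ for $\nu$-almost all $x\in\Delta_\omega$. By Fubini's theorem, for $\nu$-almost every $x$ we have $x\leadsto y$ for $\Theta(x,\cdot)$-almost all $y$, and therefore for $\nu$-almost all $y$. The second assertion follows from the Jankov-von Neumann selection theorem (Theorem 18.1 in \cite{Kec}) and Lusin's theorem.
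\end{proof}

The second lemma expresses the conservation of slopes.

\begin{lemma}\label{L2}
Let $E_n$ be measurable subsets of the unit ball of $\R^k$ whose complements in that ball have measure tending to $0$. Let $s_n\to 0+$, let $b_n:E_n\to\R^N$, and let $\Lambda:\R^k\to\R^N$ be linear. Suppose that
\begin{enumerate}
\item[(a)] $\sup|b_n|\to 0$;
\item[(b)] $|b_n(v)-b_n(v')|\leq C(|v-v'|+s_n)$ for all $v,v'\in E_n$;
\item[(c)] for each unit vector $z$, $s_n^{-1}(b_n(v+s_nz)-b_n(v))\to\Lambda z$, uniformly over the $v$ such that $v$ and $v+s_nz$ belong to $E_n$.
\end{enumerate}
Then $\Lambda=0$.
\end{lemma}

\begin{proof}
Fix $z$ and put $J=\lfloor 1/(2s_n)\rfloor$. Averaging over $v\in B(0,1/2)$, we find a progression $v+js_nz$, $0\leq j\leq J$, with only $o(J)$ terms outside $E_n$. Add the increments of $b_n$ between its successive terms in $E_n$. By (c), the pairs of adjacent terms contribute $\frac12\Lambda z+o(1)$, and by (b) the other pairs contribute $o(1)$. The total is $o(1)$ by (a).
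\end{proof}

\section{A blow-up argument and its consequences}

In this section $m=1$. We set $\nu_{x,r}(S)\coloneqq\nu(x+rS)$, and convergence of measures is always vague convergence. A {\em tangent measure} at $x$ is a non-zero Radon measure of the form $\lim a_n\nu_{x,r_n}$, with $a_n>0$ and $r_n\to 0$. The set of tangent measures at $x$ is stable under dilations, multiplication by positive constants, and non-zero limits. It is non-empty for $\nu$-almost all $x$, by Theorem 2.5 in \cite{Pre}. For the differentiation of measures and the comparison with Hausdorff measures, we refer to Chapters 2 and 6 of \cite{Mat}.

\begin{lemma}\label{L3}
The measure $\nu$ is carried by countably many compact sets $K$ such that for every $x\in K$, all sequences $y_n\to x$ in $K$, $r_n\to 0$ and $a_n>0$, and every Radon measure $\tau$,
\begin{equation}\label{e:T}
a_n\nu_{x,r_n}\to\tau\quad\Longrightarrow\quad a_n\nu_{y_n,r_n}\to\tau.
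\end{equation}
Moreover, for $\nu\otimes\nu$-almost all $(x,y)$ there is $C$ such that $\nu(B(y,r))=O(\nu(B(x,Cr)))$ as $r\to0$.
\end{lemma}

\begin{proof}
If $\D G(x)$ is invertible, then $G^*\nu(S)\coloneqq\nu(G(S))$ defines a measure near $x$. Let $\mathcal R$ be the set of $(G,x)$ such that $x$ is in the support of $\nu$ and, for some $c\in[0,\infty)$,
\begin{equation}\label{e:diff}
|G^*\nu-c\nu|(B(x,r))=o(\nu(B(x,r)))\qquad\text{as }r\to0.
\end{equation}
It is generic by the Lebesgue-Besicovitch differentiation theorem. If \eqref{e:diff} holds and $y=G(x)$, then for some $C>1$,
\begin{equation}\label{e:comp}
\nu(B(y,r))\leq(c+o(1))\,\nu(B(x,Cr)).
\end{equation}
Together with Lemma \ref{L1}, this gives the last assertion.

Choose $o$ as in Lemma \ref{L1}, such that also $y\leadsto o$ for almost all $y$ and $\liminf_{r\to 0} r^{-d}\nu(B(o,r))>0$; almost every point qualifies. Write $c(y)$ for the constant attached to $(G_y,o)$. If $c(y)=0$ and $y\leadsto o$, two applications of \eqref{e:comp} give $\nu(B(o,r))=o(\nu(B(o,Cr)))$. Then $\nu(B(o,r))$ decays faster than any power of $r$, which is excluded. So $c(y)>0$ almost everywhere. By the theorems of Lusin and Egorov, we may assume that on each $K$ the function $c$ is continuous and positive, and that \eqref{e:diff} holds for $(G_y,o)$ uniformly in $y\in K$.

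Now let $a_n\nu_{x,r_n}\to\tau$ and $y_n\to x$ in $K$. Since $c(x)>0$, we have $\nu(B(o,r))=O(\nu(B(x,Cr)))$, so $a_n\nu(B(o,\kappa r_n))$ is bounded for each $\kappa$. As $G_{y_n}\to G_x$ in $C^1$, we get for $f$ continuous with compact support and $\kappa$ large enough
\begin{align*}
a_n\langle\nu_{y_n,r_n},f\rangle&=a_n\int_{B(o,\kappa r_n)}f\left(\frac{G_{y_n}(z)-y_n}{r_n}\right)G_{y_n}^*\nu(\dd z)\\
&=c(x)\,a_n\langle\nu_{o,r_n},f\circ\D G_x(o)\rangle+o(1).
\end{align*}
The same holds for the constant sequence $y_n=x$, whence \eqref{e:T}.
\end{proof}

\begin{prop}\label{P1}
Let $K$ be compact and let $x\in K$ be a $\nu$-density point of $K$ at which $\nu$ has a tangent measure and \eqref{e:T} holds. Then there are an integer $k$ and $\rho>0$ such that $K\cap B(x,\rho)$ lies in a $k$-dimensional Lipschitz graph, and $r^{-k}\nu(B(y,r))$ is bounded away from $0$ and $\infty$ for $y\in K\cap B(x,\rho)$ and $r\leq\rho$.
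\end{prop}

\begin{proof}
Take $x=0$. For a linear subspace $W$ we write $\lambda_W$ for its Lebesgue measure, which is the Dirac mass if $W=\{0\}$.

{\em Step 1: tangent measures are Haar measures.} Let $\tau=\lim a_n\nu_{0,r_n}$ be a tangent measure and $z$ a point of its support. Since $0$ is a density point of $K$, there are $y_n\in K$ with $y_n/r_n\to z$. Then $a_n\nu_{y_n,r_n}$ converges to $\tau(z+\cdot)$, and also to $\tau$ by \eqref{e:T}. So $\tau$ is invariant under translation by any point of its support. That support is therefore a closed subgroup, the sum of a subspace $W$ and a discrete group, and $\tau$ is a Haar measure on it. Dilating $\tau$ shows that $\lambda_W$ is a tangent measure too.

From now on, $W$ is a subspace of {\em minimal} dimension $k$ such that $\lambda_W$ is a tangent measure, say $a_n\nu_{0,\rho_n}\to\lambda_W$. Let $p$ and $q$ be the orthogonal projections on $W$ and $W^\perp$, let $B_W$ be the unit ball of $W$, and set
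$$\sigma_n^t\coloneqq a_nt^{-k}\nu_{0,t\rho_n},\qquad\sigma_n\coloneqq\sigma_n^1,\qquad K_n\coloneqq(\rho_n^{-1}K)\cap B(0,5).$$
Then $\sigma_n^t\to\lambda_W$ locally uniformly in $t\in(0,\infty)$, and
\begin{equation}\label{e:dens}
\sigma_n(B(0,5)\setminus K_n)\to0.
\end{equation}
If $(t_n)$ is bounded and $\sigma_n^{t_n}\to\tau\neq0$, then \eqref{e:T} shows that for all $y_n,y_n'\in K_n$,
\begin{equation}\label{e:T2}
t_n^{-k}(\sigma_n)_{y_n,t_n}\to\tau,\quad\text{and every limit point of }\frac{y_n'-y_n}{t_n}\text{ is in the support of }\tau.
\end{equation}
For the second assertion, note that $\tau$ is invariant under translation by such a limit point. We claim that
\begin{equation}\label{e:claim}
\sigma_n^t\to\lambda_W\quad\text{uniformly in }t\in(0,1].
\end{equation}
The proposition follows from this. Indeed, by \eqref{e:T2}, for $n$ large we then have $|q(y-y')|\leq|p(y-y')|$ for all $y,y'\in K_n$, and $t^{-k}\sigma_n(B(y,t))$ is close to $\lambda_W(B_W)$ for all $y\in K_n$ and $t\leq1$.

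{\em Step 2: the first scale at which the claim fails.} Fix a distance for vague convergence, and $\veps_0,c_0>0$ such that any $\sigma$ within distance $\veps_0$ of $\lambda_W$ satisfies
\begin{equation}\label{e:near}
\sigma(B(0,1))\leq 1/c_0\qquad\text{and}\qquad\sigma(B(z,1/4))\geq c_0\quad\text{for all }z\in B_W.
\end{equation}
Suppose that \eqref{e:claim} fails. By continuity in $t$, along a subsequence there are $\veps\in(0,\veps_0]$ and $s_n\to0$ such that the distance from $\sigma_n^t$ to $\lambda_W$ is at most $\veps$ for $t\in[s_n,1]$, and equals $\veps$ for $t=s_n$.

Let $t_n\geq s_n$ be bounded. For each $\kappa\geq1$ and large $n$,
$$\sigma_n^{t_n}(B(0,\kappa))=\kappa^k\sigma_n^{\kappa t_n}(B(0,1))\leq\kappa^k/c_0.$$
So $(\sigma_n^{t_n})$ is relatively compact, and each limit point is a tangent measure which satisfies \eqref{e:near} and has growth $O(\kappa^k)$. Its support is a closed subgroup which spans a space of dimension at most $k$ and, by minimality, contains a subspace of dimension $k$. Hence the limit point has the form $c\lambda_{W'}$ with $\dim W'=k$. By \eqref{e:near}, every unit vector of $W$ is within $1/4$ of $W'$, so $W'$ is the graph of a linear map $\Lambda:W\to W^\perp$ of norm at most $1/3$. Applying \eqref{e:T2} with $t_n=|y'_n-y_n|$ when this is at least $s_n$, we get for large $n$
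\begin{equation}\label{e:cone}
|q(y-y')|\leq|p(y-y')|+s_n\qquad\text{for all }y,y'\in K_n.
\end{equation}
We extract a further subsequence, and reserve the notation $c$, $W'$, $\Lambda$ for the limit $\sigma_n^{s_n}\to c\lambda_{W'}$. This limit is at distance $\veps$ from $\lambda_W$. We shall reach a contradiction by showing that $\Lambda=0$ and $c=1$.

{\em Step 3: the holes are negligible.} Fix $\delta\in(0,1)$. For $v\in B_W$, let $t(v)\leq1$ be the distance from $v$ to $p(K_n)$. Suppose that $t=t(v)\geq\delta s_n$, and take $y\in K_n$ with $|v-py|=t$. All limit points of $\sigma_n^{t_n}$ with $\delta s_n\leq t_n\leq1$ satisfy \eqref{e:near}, since those with $t_n\leq s_n$ equal $c\lambda_{W'}$. So by \eqref{e:T2}, for $n$ large and uniformly in such $v$,
$$\sigma_n(B(v+qy,t/2))\geq c_0t^k/2.$$
This ball lies in $B(0,5)$ by \eqref{e:cone}. It projects into $B(v,t/2)$, and therefore misses $K_n$. By the Vitali covering lemma, there are disjoint balls $B(v_i,t(v_i)/2)$ of this type in $W$ whose fivefold enlargements cover $\{v\in B_W: t(v)\geq\delta s_n\}$. The measure of that set is thus at most
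$$C\sum_it(v_i)^k\leq C'\sigma_n(B(0,5)\setminus K_n),$$
which tends to $0$ by \eqref{e:dens}. As $\delta$ is arbitrary, there is a sequence $\delta_n\to0$ such that $E_n\coloneqq\{v\in B_W:t(v)\leq\delta_ns_n\}$ satisfies $\lambda_W(B_W\setminus E_n)\to0$. For $v\in E_n$, choose $y_n(v)\in K_n$ with $|py_n(v)-v|\leq\delta_ns_n$.

{\em Step 4: conservation of the slope.} We apply Lemma \ref{L2} to $b_n(v)\coloneqq qy_n(v)$; there is nothing to prove if $k=0$. Condition (a) follows from \eqref{e:T2} with $t_n=1$, and (b) from \eqref{e:cone}. For (c), note that $s_n^{-1}(y_n(v+s_nz)-y_n(v))$ is bounded, that its projection on $W$ tends to $z$, and that its limit points lie in $W'$ by \eqref{e:T2}. Hence $\Lambda=0$, that is, $W'=W$.

{\em Step 5: conservation of the mass.} Let $N_n$ be the set of points within distance $3s_n$ of $K_n$, and for $v\in B_W$ put
$$N_n(v)\coloneqq\{z\in N_n:|pz-v|\leq s_n\},\qquad \varphi_n(v)\coloneqq\frac{\sigma_n(N_n(v))}{s_n^k\,\lambda_W(B_W)}.$$
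By \eqref{e:cone}, $N_n(v)$ lies in a ball of radius $20s_n$ centered on $K_n$, so the $\varphi_n$ are uniformly bounded by \eqref{e:T2}. For $v\in E_n$, the set $s_n^{-1}(N_n(v)-y_n(v))$ contains $\{|pz|\leq1-\delta_n,\ |z|\leq3\}$ and is contained in $\{|pz|\leq1+\delta_n,\ |z|\leq20\}$. So $\varphi_n\to c$ uniformly on $E_n$, again by \eqref{e:T2}, and
$$\int_{B_W}\varphi_n\,\dd\lambda_W\to c\,\lambda_W(B_W).$$
On the other hand, by Fubini's theorem this integral lies between the two numbers $\sigma_n\{z\in N_n:|pz|\leq1\pm s_n\}$. Both tend to $\lambda_W(B_W)$, because $\sigma_n\to\lambda_W$, $K_n\subseteq N_n\subseteq B(0,6)$ and \eqref{e:dens} holds. Hence $c=1$, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $m=1$]
Proposition \ref{P1} applies at almost every point of each of the sets $K$ of Lemma \ref{L3}. So $\nu$ is carried by countably many compact sets, each of which lies in a Lipschitz graph of some dimension $k$ and satisfies $\nu(B(y,r))\asymp r^k$ at all its points. On such a set $\nu\ll\Ha^k$. By the last assertion of Lemma \ref{L3}, $k$ is the same for all those sets that have positive measure. Finally, a Lipschitz graph is covered by countably many $C^1$ graphs up to an $\Ha^k$-null set.
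\end{proof}

\section{On rectifiability of higher order}

We now let $m\geq2$ and argue by induction. We may thus assume that $\nu\ll\Ha^k$ with $0<k<d$, and that $\nu$ is carried by countably many sets $\Sigma_i$, each of which is, in suitable orthonormal coordinates, the graph of a $C^{m-1}$ map from $\R^k$ to $\R^{d-k}$.

Let $\mathcal P$ be the space of polynomial maps $\R^k\to\R^{d-k}$ of degree at most $m-1$. We use two facts. The first is the Remez inequality: if $Q\in\mathcal P$ is bounded by $a$ on a subset of relative measure at least $\delta$ of a ball of radius $t$, then $|\D^jQ|\leq C_\delta\, at^{-j}$ on that ball for all $j$. The second is a theorem of Liu and Tai \cite{LT}. Let $u$ be measurable on $E\subseteq\R^k$, and suppose that for almost every $v\in E$ there is $Q\in\mathcal P$ such that $|u(w)-Q(w)|/|w-v|^m$ has a finite approximate upper limit as $w\to v$. Then for every $\veps>0$, $u$ coincides with a $C^m$ map outside a subset of $E$ of measure at most $\veps$.

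\begin{proof}[Proof of Theorem \ref{T1} for $m\geq2$]
{\em Step 1: reduction.} Let $\mathcal R$ be the set of $(G,x)$ such that, whenever $x\in\Sigma_i\cap G^{-1}(\Sigma_j)$, this intersection has density one in $\Sigma_i$ at $x$. It is generic since $\nu\ll\Ha^k$. Take $o$, $K$ and $G_y$ as in Lemma \ref{L1}, with $o\in\Sigma_0$, say. By Egorov's theorem we may assume that $K$ lies in a single graph $\Sigma$, of a map $u$, and that
$$\Ha^k\big((\Sigma_0\cap B(o,r))\setminus G_y^{-1}(\Sigma)\big)=o(r^k)\qquad\text{uniformly in }y\in K.$$
Let $E$ be the projection of $K$ on $\R^k$. Consider a Lebesgue density point of $E$; after a translation, this point is $0$ and $u(0)=0$.

For $v\in E$ put $g_v\coloneqq G_{(v,u(v))}\circ G_0^{-1}$, where $G_0^{-1}$ is the local inverse. These maps are defined on a fixed neighborhood of $0$, they converge there to the identity in $C^m$ as $v\to0$, and $g_v(0)=(v,u(v))$. The intersection of the $C^1$ manifolds $G_0(\Sigma_0)$ and $\Sigma$ has density one at $0$ in the first, hence also in the second. It follows that
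\begin{equation}\label{e:exc}
\{w\in B(0,r):\ g_v(w,u(w))\notin\Sigma\}\text{ has measure }o(r^k),\text{ uniformly in }v\in E.
\end{equation}

Among the $Q\in\mathcal P$ with $Q(0)=0$, let $Q_r$ minimize $\sup_{E\cap B(0,r)}|u-Q|$. Denote the minimum by $a(r)$, and set
$$\ell(r)\coloneqq\sup_{r\leq t\leq1}t^{-m}a(t).$$
It suffices to prove that $\ell$ is bounded. Indeed, the Remez inequality then gives $\D^j(Q_r-Q_{r/2})(0)=O(r^{m-j})$. So $Q_{2^{-n}}$ converges to some $Q\in\mathcal P$ with $u(w)-Q(w)=O(|w|^m)$ on $E$. This holds at every density point of $E$, and the theorem of Liu and Tai covers $K$ by countably many $C^m$ graphs up to a null set.

{\em Step 2: transport of polynomials.} Comparison with the Taylor polynomial of $u$ shows that $a(r)=o(r^{m-1})$ and, by the Remez inequality, that $Q_r$ stays bounded as $r\to0$. For small $v\in E$, the map $g_v=(g_v',g_v'')$, with values in $\R^k\times\R^{d-k}$, therefore sends the graph of $Q_r$ near $0$ to the graph of a map $\tilde Q$ which is bounded in $C^m$, uniformly in $v$ and $r$. Let $Q_{v,r}\in\mathcal P$ be the Taylor polynomial of $\tilde Q$ at $v$. Note that $Q_{v,r}(v)=u(v)$ and $Q_{0,r}=Q_r$.

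The function $(w,y)\mapsto g_v''(w,y)-\tilde Q(g'_v(w,y))$ vanishes when $y=Q_r(w)$, and its derivative in $y$ is $I+o(1)$ as $v\to0$. Put $w'\coloneqq g'_v(w,u(w))$. For small $w$ outside the exceptional set in \eqref{e:exc}, we obtain
\begin{equation}\label{e:transfer}
(u-Q_{v,r})(w')=(I+o(1))\,(u-Q_r)(w)+O(|w|^m),
\end{equation}
uniformly in $w$ and in small $r$. The change of variables $w\mapsto w'$ sends $0$ to $v$ and has derivative $I+o(1)$.

In particular, as $v$ and $t$ tend to $0$, we have $|u-Q_{v,t}|\leq C(a(t)+t^m)$ on a proportion $1-o(1)$ of $B(v,t)$. By the Remez inequality, for small $v,v'\in E$ and small $t$ with $|v-v'|\leq t\leq t'\leq2t$, the constant tensors $\D^{m-1}Q$ satisfy
\begin{equation}\label{e:camp}
|\D^{m-1}Q_{v,t}-\D^{m-1}Q_{v',t'}|\leq C(\ell(t)+1)\,t.
\end{equation}

{\em Step 3: blow-up at a record scale.} Suppose that $\ell$ is unbounded. Choose $s_n\to0$ such that $L_n\coloneqq s_n^{-m}a(s_n)\geq\ell(s_n)/2$; then $L_n\to\infty$. For $v\in E$ define
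$$f_n^v(h)\coloneqq\frac{(u-Q_{v,s_n})(v+s_nh)}{a(s_n)},\qquad h\in\R^k,$$
and let $f_n$ be equal to $f_n^0$ on $s_n^{-1}E$ and to $0$ elsewhere. For $\kappa\geq1$ and large $n$, we have $a(\kappa s_n)\leq2\kappa^ma(s_n)$. Comparing $Q_{\kappa s_n}$ with $Q_{s_n}$ by the Remez inequality, we see that $(f_n)$ is locally uniformly bounded. We pass to a subsequence which converges weakly to some $f$.

Let $v_n\to0$ in $E$. By \eqref{e:exc} and \eqref{e:transfer}, and since $s_n^m=o(a(s_n))$, there are changes of variables $\psi_n$, converging to the identity locally in $C^1$, such that $f_n^{v_n}-f_n\circ\psi_n\to0$ locally in measure. The sequence $f_n\circ\psi_n$ is locally bounded and converges weakly to the same $f$. Suppose that also $v_n'=v_n+s_nz_n\in E$, with $z_n\to z$. Then
$$R_n(h)\coloneqq f_n^{v_n}(z_n+h)-f_n^{v_n'}(h)=\frac{(Q_{v_n',s_n}-Q_{v_n,s_n})(v_n'+s_nh)}{a(s_n)}$$
belongs to $\mathcal P$. By the above and the Remez inequality, $(R_n)$ is bounded in $\mathcal P$ and
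\begin{equation}\label{e:R}
R_n\to f(z+\cdot)-f.
\end{equation}

Take first $v_n=0$. Every $z$ can be reached, since $0$ is a density point of $E$. So $f(z+\cdot)-f\in\mathcal P$ for all $z$. The distribution $\D^mf$ is therefore constant, and $f$ is a polynomial of degree at most $m$. Since $f_n^{v_n'}(0)=0$, we also get $f_n(z_n)=R_n(0)\to f(z)-f(0)$. Hence $f_n\to f-f(0)$ uniformly on $(s_n^{-1}E)\cap B(0,1)$. If $f$ belonged to $\mathcal P$, this would contradict the minimality of $Q_{s_n}$. Thus $\D^mf\neq0$.

{\em Step 4: conservation.} Choose $\rho_n\to0$ so slowly that $\rho_n^2\geq s_n$ and $\ell(\rho_n^2)=o(L_n)$. On $E_n\coloneqq(\rho_n^{-1}E)\cap B(0,1)$ define
$$b_n(v)\coloneqq\frac{\D^{m-1}Q_{\rho_nv,s_n}-\D^{m-1}Q_{0,s_n}}{L_n\rho_n}.$$
We check the conditions of Lemma \ref{L2}, with $s_n/\rho_n$ in place of $s_n$. Let $v,v'\in E\cap B(0,\rho_n)$ and let $j\geq0$ be the least integer with $2^js_n\geq|v-v'|$. Summing \eqref{e:camp} over dyadic scales gives
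$$|\D^{m-1}Q_{v,s_n}-\D^{m-1}Q_{v',s_n}|\leq C\sum_{i=0}^j(\ell(2^is_n)+1)\,2^is_n.$$
The right-hand side is $O(L_n(|v-v'|+s_n))$, which is (b). Splitting the sum at the scale $\rho_n^2$ shows that it is also $O(L_n\rho_n^2+(\ell(\rho_n^2)+1)\rho_n)=o(L_n\rho_n)$, which is (a). Finally, differentiating \eqref{e:R} $m-1$ times gives (c) with $\Lambda z=\D^mf\cdot z$. We conclude that $\D^mf=0$, contrary to Step 3. So $\ell$ is bounded.
\end{proof}

\section{On the Mackey-Weil theorem}

Let $\G$ be a second countable Lie group, with Lie algebra $\g$, acting smoothly on $M$. For a probability measure $\theta$ on $\G$, we write $\theta*\delta_x$ for the law of $gx$ when $g$ has law $\theta$.

\begin{theo}\label{T2}
Let $\nu$ be a probability measure on $M$ such that $\nu\ll\theta*\delta_x$ for $\nu$-almost every $x$. Then there is an integer $k$ such that $\nu\ll\Ha^k$ and $\nu$ is carried by countably many $k$-dimensional orbits of connected Lie subgroups of $\G$.
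\end{theo}

The subgroups need not be closed. The proof follows the classical method of prolongation to jets, with one difference: on a measurable set, a map with zero derivative need not be locally constant. We use the following substitute. By the Morse-Sard theorem (Theorem 3.4.3 in \cite{Fed}), a $C^k$ map on a $k$-dimensional manifold sends the set where its derivative vanishes to an $\Ha^1$-null set. And by Theorem \ref{T1},
\begin{equation}\label{e:atomic}
\text{a $1$-homogeneous measure carried by an $\Ha^1$-null set is purely atomic.}
\end{equation}

\begin{proof}
By Theorem \ref{T1}, $\nu$ is $(k,m)$-rectifiable for some $k$ and all $m$. The case $k=0$ is trivial. So is the case $k=d$, since $\nu$ is carried by a single $\G$-orbit, which is then open. We assume that $0<k<d$.

{\em Step 1: jets.} Two $k$-dimensional $C^m$ submanifolds have the same $m$-jet at $\Ha^k$-almost every common point. Hence, on a Borel set $E$ of full measure, we can define compatible jets $j_m(x)$, $m\geq1$, of the submanifolds that carry $\nu$. For the same reason and by Fubini's theorem, for $\nu$-almost all $x$ and $\theta$-almost all $g$,
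\begin{equation}\label{e:equiv}
gx\in E\quad\Longrightarrow\quad j_m(gx)=g\cdot j_m(x)\text{ for all }m.
\end{equation}
As $\nu\ll\theta*\delta_x$, almost all values of $j_m$ lie in a single $\G$-orbit $\mathcal O_m$ of the manifold of $m$-jets.

Each $v\in\g$ defines a vector field on $M$. In coordinates in which a submanifold is the graph of $u$ and this field has components $(\alpha,\beta)$, its normal component along the submanifold is represented by
$$\chi_v(w)\coloneqq\beta(w,u(w))-\D u(w)\,\alpha(w,u(w)).$$
Let $\lie_m(x)$ be the space of $v\in\g$ such that $\chi_v$ and its derivatives of order at most $m$ vanish at $x$. It depends only on $j_{m+1}(x)$, and \eqref{e:equiv} gives $\lie_m(gx)=\mathrm{Ad}_g\lie_m(x)$. The spaces $\lie_m(x)$ decrease with $m$, and their dimensions are almost everywhere constant. So there is $m_0$ such that, after removing a null set from $E$, $\lie_m(x)=\lie(x)$ does not depend on $m\geq m_0$. Since $[\lie_{m+1},\lie_{m+1}]\subseteq\lie_m$, the space $\lie(x)$ is a Lie algebra.

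We claim that for almost every $x$, the values at $x$ of the fields in $\lie(x)$ fill the tangent plane $j_1(x)$. Let $\Sigma$ be one of the $C^{m+1}$ graphs carrying $\nu$, with $m\geq m_0$. The map $J$ which sends a point of $\Sigma$ to the $m$-jet of $\Sigma$ there is $C^1$, and takes its values in $\mathcal O_m$, $\nu$-almost everywhere. An orbit is a countable union of embedded submanifolds, so the image of $\D J(x)$ is tangent to $\mathcal O_m$ for almost every $x$. Thus for each vector $z$ tangent to $\Sigma$ at $x$, there is $v\in\g$ whose prolongation at $J(x)$ equals $\D J(x)z$. By the prolongation formula (Section 2.3 in \cite{Olv}), this prolongation is the sum of $\D J(x)(\alpha,\D u\,\alpha)$ and of the vertical vector $(\D^i\chi_v)_{0\leq i\leq m}$. Comparing the components along $w$, and then the others, we find that $v\in\lie_m(x)$ and that its value at $x$ is $z$.

{\em Step 2: $\lie$ takes countably many values.} Let $\Sigma$ be one of the $C^{m_0+k+1}$ graphs carrying $\nu$. The linear map $L(w):v\mapsto(\D^i\chi_v(w))_{0\leq i\leq m_0}$ on $\g$ is a $C^k$ function of $w$. Almost everywhere, its kernel is $\lie$, of codimension $r$, say. On the open set where $r$ given rows of $L$ are independent, their common kernel defines a $C^k$ map to a Grassmannian of $\g$, which agrees with $\lie$ almost everywhere. Its derivative vanishes $\nu$-almost everywhere, because the identity $\lie_{m_0}=\lie_{m_0+1}$ says that the first derivatives of $L$ vanish on the kernel of $L$. So the image measure $\lie_*\nu$ is carried by an $\Ha^1$-null set. By \eqref{e:equiv}, it is homogeneous under the maps $\mathrm{Ad}_g$. It is therefore purely atomic, by \eqref{e:atomic}.

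{\em Step 3: countably many leaves.} Let $\h$ be an atom of $\lie_*\nu$, let $H$ be the connected Lie subgroup with Lie algebra $\h$, and let $N\coloneqq\{g:\mathrm{Ad}_g\h=\h\}$. Write $\nu'$ for the restriction of $\nu$ to $\{\lie=\h\}$. By \eqref{e:equiv}, $\nu'\ll(\theta|_N)*\delta_x$ for $\nu'$-almost all $x$. In particular, $\nu'$ is carried by a single $N$-orbit $M'$. The $H$-orbits form an $N$-invariant foliation of the immersed manifold $M'$. By Step 1, its leaves have dimension $k$ and are tangent to $j_1(x)$ at $\nu'$-almost every $x$.

Cover $M'$ by countably many foliation boxes $\mathcal B\simeq\R^k\times\R^l$ that are embedded in $M$. Fix one with $\nu'(\mathcal B)>0$, and let $\pi:\mathcal B\to\R^l$ be the transverse coordinate, extended smoothly to a neighborhood in $M$. On each $C^k$ submanifold carrying $\nu$, the derivative of $\pi$ vanishes at $\nu'$-almost every point of $\mathcal B$. So $\pi_*(\nu'|_{\mathcal B})$ is carried by an $\Ha^1$-null set.

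For $g\in N$ and $a\in\mathbb Q^k$, the map $F_{g,a}(b)\coloneqq\pi(g\cdot(a,b))$ is a local diffeomorphism on the open set where $g\cdot(a,b)\in\mathcal B$, since $g$ preserves the foliation. If $x$ and $gx$ both lie in $\mathcal B$, then $\pi(gx)=F_{g,a}(\pi x)$ for every $a$ close enough to the first coordinate of $x$. Hence $\pi_*(\nu'|_{\mathcal B})$, once normalized, is homogeneous, and so it is purely atomic by \eqref{e:atomic}. This means that $\nu'|_{\mathcal B}$ is carried by countably many $H$-orbits.
\end{proof}

\section{On the irreducibility of generalized Ornstein-Uhlenbeck processes}

Let $(F_{s,t})_{-\infty<s\leq t<\infty}$ be a c\`adl\`ag flow of random invertible affine maps of $\R^d$ with stationary and independent increments, so that $F_{t,t'}\circ F_{s,t}=F_{s,t'}$. Let $V(t)\coloneqq F_{0,t}(V(0))$. We write $(P_t)$ for the semigroup of $V$ and $R\coloneqq\int_0^\infty\e^{-t}P_t\,\dd t$ for its resolvent. We only assume that the flow has a causal stationary solution, in the sense that there is a random variable $X$ such that
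\begin{equation}\label{e:causal}
\lim_{t\to\infty}F_{-t,0}(x)=X\quad\text{a.s., for every }x\in\R^d;
\end{equation}
see \cite{LinMa,BehLin} for criteria. The linear part of $F_{-t,0}$ then tends to $0$. The law $\mu$ of $X$ is the unique invariant law of $R$ and of each $P_t$, $t>0$, and is thus ergodic for all these kernels. We say that $V$ is {\em $\mu$-irreducible} if $\mu\ll R(x,\cdot)$ for $\mu$-almost every $x$.

Let $Z$ be the smallest real algebraic set that carries $\mu$. Equivalently, by \eqref{e:causal}, $Z$ is the smallest non-empty algebraic set that is almost surely preserved by the flow. Let $\lambda_Z$ be the restriction to $Z$ of the Hausdorff measure of dimension $\dim Z$; it is $\sigma$-finite. For $d=1$, $\lambda_Z$ is the Lebesgue measure unless $X$ is deterministic. For $d\geq 2$ proper subvarieties do occur: if $V$ is one-dimensional, then $(V,V^2)$ is a process of the same type which lives on a parabola. We call a kernel $P$ {\em non-singular on $Z$} if $P(x,\cdot)\not\perp\lambda_Z$ for all $x$ in a set of positive $\mu$-measure.

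\begin{theo}\label{T3}
Assume \eqref{e:causal}.
\begin{enumerate}
\item[(i)] $V$ is $\mu$-irreducible if and only if $R$ is non-singular on $Z$.
\item[(ii)] $P_t(x,\cdot)\to\mu$ in total variation for $\mu$-almost every $x$, that is, the stationary process is $\beta$-mixing, if and only if $P_t$ is non-singular on $Z$ for some $t>0$. Otherwise, for every $t>0$, $P_t(x,\cdot)\perp\mu$ for $\mu$-almost every $x$.
\end{enumerate}
If the conditions in (i) or in (ii) hold, then $\mu\ll\lambda_Z$.
\end{theo}

\begin{proof}
Let $P$ be either $R$ or $P_t$ for some $t>0$. We first show that
\begin{equation}\label{e:ns}
\mu\{x:P(x,\cdot)\not\perp\mu\}>0
\end{equation}
implies $\mu\ll\lambda_Z$. The kernel $\bar P$ has the form $\theta*\delta_x$ for a law $\theta$ on the affine group, so by Corollary \ref{C1}(ii), Theorem \ref{T2} applies to $\mu$. Let $k$ be the dimension it provides. Orbits of Lie subgroups of the affine group are analytic. Hence, in suitable coordinates, there is a map $u$, analytic near a ball $B(0,2\delta)\subseteq\R^k$, whose graphs $U$ over $B(0,2\delta)$ and $U'$ over $B(0,\delta)$ have positive $\mu$-measure.

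Put $g_n\coloneqq F_{-n,0}$. The conditional probability that $X\in U'$, given the flow on $[-n,0]$, equals $\mu(g_n^{-1}U')$. By L\'evy's zero-one law, we can fix an outcome for which $\mu(g_n^{-1}U')\to1$ and the linear part $A_n$ of $g_n$ tends to $0$. For large $n$, the set $U\cap g_n^{-1}U'$ has positive $\mu$-measure, hence positive $\Ha^k$-measure. The set $g_nU$ is then small and meets $U'$, so it lies above $B(0,2\delta)$. The analytic equation of $U$ holds on a part of $g_nU$ of positive measure, hence on all of it. So $g_nU\subseteq U$ for all large $n$.

Let $Y$ be the Zariski closure of $U$. We claim that $\dim Y\leq k$.\footnote{That an affine contraction can turn analytic into algebraic is a familiar phenomenon; compare with Feng and K\"aenm\"aki \cite{FK}.} Fix $g=g_n$ with $gU\subseteq U$ and linear part $A$ of norm less than $1$. Its fixed point $z_0$ lies in $U$. Choose an integer $C$ with $\|A\|^C<\|A^{-1}\|^{-1}$. Let $f$ be a polynomial of degree at most $N$ whose restriction to $U$ vanishes to order $CN$ at $z_0$. For $z\in U$ we have $f(g^jz)=O(\|A\|^{CNj})$ as $j\to\infty$. But the sequence $(f(g^jz))_{j\geq0}$ satisfies a linear recurrence whose characteristic roots are products of at most $N$ eigenvalues of $A$, and so have modulus at least $\|A^{-1}\|^{-N}$. This sequence must therefore vanish identically, and $f=0$ on $U$. The restrictions to $Y$ of the polynomials of degree at most $N$ thus form a space of dimension $O(N^k)$, which proves the claim.

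For large $n$ we have $g_nY\subseteq Y$. Since decreasing sequences of algebraic sets are eventually constant, $g_nY=Y$. Hence
$$\mu(Y)=\mu(g_n^{-1}Y)\geq\mu(g_n^{-1}U')\to1,$$
so that $Z\subseteq Y$ and $\dim Z\leq k$. As $\mu\ll\Ha^k$, we conclude that $\dim Z=k$ and $\mu\ll\lambda_Z$.

In particular, \eqref{e:ns} implies that $P$ is non-singular on $Z$. The converse also holds. Let $q(x,y)$ be a jointly measurable density of the absolutely continuous part of $P(x,\cdot)$ with respect to $\lambda_Z$, and put $\bar q(y)\coloneqq\int q(x,y)\mu(\dd x)$. Then $\bar q\lambda_Z\leq\mu$ by invariance, and $q(x,\cdot)\lambda_Z\ll\bar q\lambda_Z$ for almost all $x$. So \eqref{e:ns} is equivalent to the non-singularity of $P$ on $Z$.

This gives the direct implications in (i) and (ii), and the last assertion of (ii). If $R$ satisfies \eqref{e:ns}, then $\mu\ll\bar R(x,\cdot)\ll R(x,\cdot)$ almost everywhere by Corollary \ref{C1}(ii), which completes (i). If $P_t$ satisfies \eqref{e:ns}, the same corollary shows that $P_t$ is $\mu$-irreducible on an absorbing set of full measure. It is aperiodic, because $\mu$ is ergodic for all its powers. Convergence in total variation along the multiples of $t$ follows from Theorem 13.3.4 in \cite{MeynT}, and the distance to $\mu$ is non-increasing in time.
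\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] The same proof applies to the recursions $V(n)=A_nV(n-1)+B_n$ with i.i.d. coefficients and invertible matrices $A_n$.
\item[(ii)] Theorem \ref{T3} concerns $\mu$-almost every starting point, and reduces irreducibility to a question of absolute continuity with respect to an explicit measure. It does not decide that question in terms of the L\'evy triplet, for which no workable criterion is known even for infinitely divisible laws on the line.
\item[(iii)] For the process $V(t)=\exp(-\xi_t)(V(0)+\int_0^t\exp(\xi_s)\dd s)$ of \cite{Ber}, where $\xi$ drifts to $\infty$, the condition in Theorem \ref{T3}(ii) always holds. If $\xi$ has jumps, we argue as in \cite{BLM}. Restrict to the event that exactly one jump of absolute size greater than $\delta$ occurs before time $t$, and condition on everything except its instant. That instant is uniform, and $V(t)$ is a bi-Lipschitz function of it. If $\xi$ is continuous, then $V$ is either a non-degenerate diffusion on $(0,\infty)$ or deterministic. So the stationary version of this process is always $\beta$-mixing.
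\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Als}
G.~Alsmeyer.
\newblock On the Harris recurrence of iterated random Lipschitz functions and related convergence rate results.
\newblock {\em J. Theoret. Probab.}, 16:217--247, 2003.

\bibitem{And}
D.~W.~K. Andrews.
\newblock Non-strong mixing autoregressive processes.
\newblock {\em J. Appl. Probab.}, 21:930--934, 1984.

\bibitem{BehLin}
A.~Behme and A.~Lindner.
\newblock Multivariate generalized Ornstein-Uhlenbeck processes.
\newblock {\em Stochastic Process. Appl.}, 122:1487--1518, 2012.

\bibitem{Ber}
J.~Bertoin.
\newblock Ergodic aspects of some Ornstein-Uhlenbeck type processes related to L\'evy processes.
\newblock arXiv:1706.08421, 2017.

\bibitem{BLM}
J.~Bertoin, A.~Lindner, and R.~Maller.
\newblock On continuity properties of the law of integrals of L\'evy processes.
\newblock In {\em S\'eminaire de Probabilit\'es XLI}, volume 1934 of {\em Lecture Notes in Math.}, pages 137--159. Springer, 2008.

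\bibitem{BFS}
F.~Boussama, F.~Fuchs, and R.~Stelzer.
\newblock Stationarity and geometric ergodicity of BEKK multivariate GARCH models.
\newblock {\em Stochastic Process. Appl.}, 121:2331--2360, 2011.

\bibitem{Fed}
H.~Federer.
\newblock {\em Geometric measure theory}.
\newblock Springer, 1969.

\bibitem{FK}
D.-J. Feng and A.~K\"aenm\"aki.
\newblock Self-affine sets in analytic curves and algebraic surfaces.
\newblock {\em Ann. Acad. Sci. Fenn. Math.}, 43:109--119, 2018.

\bibitem{Kec}
A.~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, 1995.

\bibitem{Kevei}
P.~Kevei.
\newblock Ergodic properties of generalized Ornstein-Uhlenbeck processes.
\newblock {\em Stochastic Process. Appl.}, 128:156--181, 2018.

\bibitem{Lee}
O.~Lee.
\newblock Exponential ergodicity and $\beta$-mixing property for generalized Ornstein-Uhlenbeck processes.
\newblock {\em Theoretical Economics Letters}, 2:21--25, 2012.

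\bibitem{LinMa}
A.~Lindner and R.~Maller.
\newblock L\'evy integrals and the stationarity of generalised Ornstein-Uhlenbeck processes.
\newblock {\em Stochastic Process. Appl.}, 115:1701--1722, 2005.

\bibitem{LT}
F.-C. Liu and W.-S. Tai.
\newblock Approximate Taylor polynomials and differentiation of functions.
\newblock {\em Topol. Methods Nonlinear Anal.}, 3:189--196, 1994.

\bibitem{Mac}
G.~W. Mackey.
\newblock Borel structure in groups and their duals.
\newblock {\em Trans. Amer. Math. Soc.}, 85:134--165, 1957.

\bibitem{Mat}
P.~Mattila.
\newblock {\em Geometry of sets and measures in Euclidean spaces}.
\newblock Cambridge University Press, 1995.

\bibitem{Mat2}
P.~Mattila.
\newblock Measures with unique tangent measures in metric groups.
\newblock {\em Math. Scand.}, 97:298--308, 2005.

\bibitem{MeynT}
S.~P. Meyn and R.~L. Tweedie.
\newblock {\em Markov chains and stochastic stability}.
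\newblock Springer, 1993.

\bibitem{Mok}
A.~Mokkadem.
\newblock Propri\'et\'es de m\'elange des processus autor\'egressifs polynomiaux.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 26:219--260, 1990.

\bibitem{Olv}
P.~J. Olver.
\newblock {\em Applications of Lie groups to differential equations}.
\newblock Springer, second edition, 1993.

\bibitem{Pre}
D.~Preiss.
\newblock Geometry of measures in $\R^n$: distribution, rectifiability, and densities.
\newblock {\em Ann. of Math.}, 125:537--643, 1987.

\bibitem{RSS}
D.~Repov\v{s}, A.~B. Skopenkov, and E.~V. \v{S}\v{c}epin.
\newblock $C^1$-homogeneous compacta in $\R^n$ are $C^1$-submanifolds of $\R^n$.
\newblock {\em Proc. Amer. Math. Soc.}, 124:1219--1226, 1996.

\bibitem{Wil}
A.~Wilkinson.
\newblock The cohomological equation for partially hyperbolic diffeomorphisms.
\newblock {\em Ast\'erisque}, 358:75--165, 2013.

\end{thebibliography}
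\end{document}
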